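\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Co}{\mathbb C}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LGr}{\mathrm{LGr}}
\newcommand{\OGr}{\mathrm{OGr}}

\title[Characters and automorphisms of Fano threefolds]{Characters and the automorphism groups of smooth Fano threefolds}
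\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fifteen types of smooth complex Fano threefolds of Picard rank~$1$, N.~Konovalov found an explicit multiple of the order of the automorphism group. His proof uses the topology of spaces of regular sections and computer calculations in equivariant cohomology. We give a short proof which can be checked by hand, and which gives a smaller number in ten of the fifteen cases. The main tool is Blichfeldt's lemma on the values of a character.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
All varieties are complex. Throughout, $\X$ is a smooth Fano threefold whose Picard group is generated by an ample line bundle $\mathcal L$. Its \emph{index} $\iota$, \emph{degree} $d(\X)$ and \emph{genus} $g(\X)$ are defined by
$$\omega_\X^{-1}\cong\mathcal L^{\otimes\iota},\qquad d(\X)=\mathcal L^3,\qquad 2g(\X)-2=-K_\X^3 .$$

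We give a new proof of the following two theorems of N.~Konovalov~\cite{Kon}. Both include the assertion that $\aut(\X)$ is finite. In the tables, $M$ is the number in~\cite{Kon}, and $M'$ is the divisor of $M$ which our argument gives.

\begin{varthm}\label{A}
For $\iota=2$ and $d(\X)\le4$, the order $|\aut(\X)|$ divides $M'$, and therefore $M$.
{\upshape
$$\begin{array}{c|c|l|l|c}
 &d(\X)&M&M'&\text{Corollary}\\ \hline
(1)&1&2^8\cdot3^4\cdot5^3\cdot7&M&\ref{cor:weighted}\\
(2)&2&2^{10}\cdot3^6\cdot5\cdot7&M&\ref{cor:hyp}\\
(3)&3&2^{10}\cdot3^5\cdot5\cdot11&M&\ref{cor:hyp}\\
(4)&4&2^{14}\cdot3^2\cdot5&2^8\cdot3\cdot5&\ref{cor:dual}
\end{array}$$}
\end{varthm}

\begin{varthm}\label{B}
For $\iota=1$ and $\X$ of one of the types below, the order $|\aut(\X)|$ divides $M'$, and therefore $M$.
{\upshape\small
$$\begin{array}{c|l|l|l|c}
 &g(\X)&M&M'&\text{Corollary}\\ \hline
(1)&2&2^9\cdot3^4\cdot5^6\cdot7\cdot13&M&\ref{cor:hyp}\\
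(2)&3,\ \mathcal L\text{ very ample}&2^{11}\cdot3^{10}\cdot5\cdot7\cdot61&M&\ref{cor:hyp}\\
(3)&3,\ \mathcal L\text{ not very ample}&2^{11}\cdot3^4\cdot5\cdot71&M/2&\ref{cor:quadric}\\
(4)&4,\text{ on a smooth quadric}&2^{10}\cdot3^5\cdot5\cdot7\cdot43&M&\ref{cor:quadric}\\
(5)&4,\text{ on a singular quadric}&2^{11}\cdot3^3\cdot5\cdot7^2&M/2&\ref{cor:quadric}\\
(6)&5&2^{24}\cdot3^2\cdot5^2\cdot7^2&2^{12}\cdot3\cdot5^2\cdot7^2&\ref{cor:net}\\
(7)&6,\text{ special}&2^7\cdot3^3\cdot5\cdot7&2^5\cdot3^2\cdot5\cdot7&\ref{cor:quintic}\\
(8)&7&2^9\cdot3^5\cdot5\cdot7&M/2&\ref{cor:ogr}\\
(9)&8&2^{12}\cdot3^2\cdot5\cdot11&2^{10}\cdot3\cdot5\cdot11&\ref{cor:dual}\\
(10)&9&2^{11}\cdot3^4\cdot7&2^8\cdot3^3\cdot7&\ref{cor:dual}\\
(11)&10&2^7\cdot3^5\cdot5&2^4\cdot3^3\cdot5&\ref{cor:dual}
\end{array}$$}
Here ``special'' means that $\X$ is a double cover of the quintic del Pezzo threefold with anticanonical branch divisor.
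\end{varthm}

The proof in~\cite{Kon} rests on the theory of linking classes developed by A.~Gorinov and Konovalov in~\cite{GK}, where several of the items were first obtained. It requires decompositions of equivariant Euler classes, many of them found by computer. More is known about some individual families. The automorphism groups of cubic and of quartic threefolds are classified in~\cite{WY} and~\cite{Zhu}. A.~Kuznetsov, Yu.~Prokhorov and C.~Shramov~\cite{KPS} proved finiteness in all the cases above, and related the groups in genus $7$ and $9$ to automorphisms of curves. We use none of these results.

\smallskip

The idea is as follows. Let a finite group act on a vector space and preserve an affine variety such as $\{f=1\}$. The Euler characteristic of the fixed locus of an element is a virtual character of the group. In our examples it depends only on the dimension of the fixed subspace, so it takes very few values. A lemma of H.~Blichfeldt~\cite{Bli} turns the list of these values into a multiple of the order of the group. For a homogeneous $f$, this character and its use in bounding the automorphism group go back to P.~Orlik and L.~Solomon~\cite{OS}.

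The same argument works for a weighted sextic and on a quadric cone, which settles eight of the fifteen cases. Projective duality reduces four more to a homogeneous form in at most five variables. The last three concern a curve of genus~$7$, a plane septic, and finite subgroups of $PGL_2$.

Like~\cite{Kon}, we start from the classification of Fano threefolds. Apart from it we quote only standard facts, which are stated where they are needed. None of them bounds the order of the automorphism group of a threefold.

\smallskip

Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:hyp} and~\ref{sec:quadric} contain the character argument, Sections~\ref{sec:dual} and~\ref{sec:ogr} use duality, and Sections~\ref{sec:net} and~\ref{sec:quintic} treat genus $5$ and~$6$. Remark~\ref{rmk:71} shows that one of the primes in Theorem~\ref{B} is never realised, contrary to a conjecture in~\cite{Kon}.

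\section{Preliminaries}\label{sec:prelim}
We write $\chi$ for the topological Euler characteristic, $Y^\gamma$ for the fixed locus of $\gamma$ in $Y$, and $G_Y$ for the setwise stabiliser of $Y$ in $G$. A (weighted) homogeneous polynomial is \emph{non-degenerate} if it has no critical point other than $0$.

\subsection{Characters}
\begin{lmm}[Blichfeldt~\cite{Bli}]\label{lem:blich}
Let $\theta$ be a virtual character of a finite group $\Gamma$, and let $S\subset\Z$ be a finite set containing $\theta(\gamma)$ for all $\gamma\ne1$. Then $|\Gamma|$ divides $\prod_{s\in S}(\theta(1)-s)$.
\end{lmm}
\begin{proof}
The virtual character $\psi=\prod_{s\in S}(\theta-s)$ vanishes outside the identity. Its scalar product with the trivial character is an integer, and it equals $\psi(1)/|\Gamma|$.
\end{proof}

If $\Gamma$ acts on a variety $Y$, then $\theta(\gamma)=\chi(Y^\gamma)$ is a virtual character: by the Lefschetz formula for maps of finite order, it is the character of $\sum(-1)^iH^i_c(Y,\Co)$. The next lemma identifies the fixed loci.

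\begin{lmm}\label{lem:restrict}
Let $\gamma\in GL(V)$ have finite order and preserve polynomials $f_1,\dots,f_c$. If their differentials are independent at $v\in V^\gamma$, then so are the differentials of their restrictions to $V^\gamma$.
\end{lmm}
\begin{proof}
Each $d_vf_i$ is a $\gamma$-invariant linear form, so it vanishes on all eigenspaces of $\gamma$ other than $V^\gamma$.
\end{proof}

\subsection{Complete intersections}\label{ss:ci}
A smooth complete intersection of positive dimension, cut out by two or more equations of degree at least $2$, has a finite group of projective automorphisms~\cite[Th\'eor\`eme~3.1]{Ben13}.

The \emph{discriminant} $\Disc(f_1,\dots,f_c)$ is a polynomial in the coefficients of the forms $f_i$. It is non-zero exactly when they define a smooth subscheme of codimension $c$ in $\PP^N$. It is homogeneous of some degree $\delta_i$ in $f_i$, and a linear substitution $\gamma$ multiplies it by $(\det\gamma)^\delta$ for some $\delta$. By~\cite[Th\'eor\`eme~1.3 and \S1.2]{Ben12}, for multidegree $(2,d)$ we have
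\begin{equation}\label{eq:disc}
\delta_2=2\sum_{i=0}^{N-1}(i+1)(d-1)^i,\qquad \delta=2d\sum_{i=0}^{N-1}(d-1)^i,
\end{equation}
and for three quadrics in $\PP^6$ we have $\delta_i=4\binom73=140$.

\subsection{The classification}\label{ss:class}
We recall the models of $\X$ from~\cite[\S12.2]{IP}; see also~\cite{BKM}.

Let $\iota=2$. For $d(\X)=1,2,3,4$ respectively, $\X$ is a sextic in $\PP(1,1,1,2,3)$, a double $\PP^3$ branched in a quartic, a cubic in $\PP^4$, or an intersection of two quadrics in $\PP^5$.

Let $\iota=1$. In genus $2$, $\X$ is a double $\PP^3$ branched in a sextic. In genus $3$, it is a quartic in $\PP^4$ if $\mathcal L$ is very ample, and otherwise a double cover of a smooth quadric branched in a quartic section. In genus $4$ and $5$, it is a complete intersection of multidegree $(2,3)$ and $(2,2,2)$. The branch divisors are smooth. All these models come from the ring $\bigoplus_m H^0(\X,\mathcal L^m)$, so they are $\aut(\X)$-equivariant. The double cover in genus $6$ is also equivariant~\cite[\S2]{DK}.

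In the following cases $\X$ is a transversal linear section $\Sigma\cap\PP(A^\perp)$. Here $W$ is a representation of a group $G$ with centre $Z(G)$, the variety $\Sigma\subset\PP(W^*)$ is the closed orbit, and $A\subset W$ is a subspace of dimension $r$.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c|c|c}
 &G&|Z(G)|&W&\Sigma&r\\ \hline
d(\X)=4,\ \iota=2&SL_6&6&\Sym^2\Co^6&\PP^5&2\\
g(\X)=7&Spin_{10}&4&\text{half-spinor}&\OGr_+(5,10)&7\\
g(\X)=8&SL_6&6&\Lambda^2\Co^6&\Gr(2,6)&5\\
g(\X)=9&Sp_6&2&\Lambda^3_0\Co^6&\LGr(3,6)&3\\
g(\X)=10&G_2&1&\mathfrak g_2&\text{adjoint variety}&2
\end{array}
\end{equation}
The last four rows have $\iota=1$, and $\Lambda^3_0$ denotes the primitive $3$-vectors. Every automorphism of $\X$ is induced by an element of $G_A$. This is clear in the first row, and is Mukai's theorem in the others; see~\cite[Theorem~0.9]{Muk}, \cite[Proposition~4]{DM} and~\cite[Theorem~1.1]{BKM}. So $\aut(\X)$ is a quotient of $G_A/Z(G)$.

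From now on, specifying the degree of $\X$ means that $\iota=2$, and specifying its genus means that $\iota=1$.

\section{Projective and weighted projective spaces}\label{sec:hyp}
Put $N(n,d)=\prod_{k=0}^{n-1}\bigl|(1-d)^n-(1-d)^k\bigr|$. We will need the values
\begin{align*}
N(2,6)&=24\cdot30=2^4\cdot3^2\cdot5,\\
N(3,4)&=28\cdot24\cdot36=2^7\cdot3^3\cdot7,\\
N(3,6)&=126\cdot120\cdot150=2^5\cdot3^4\cdot5^3\cdot7,\\
N(4,4)&=80\cdot84\cdot72\cdot108=2^{11}\cdot3^6\cdot5\cdot7,\\
N(4,6)&=624\cdot630\cdot600\cdot750=2^9\cdot3^5\cdot5^6\cdot7\cdot13,\\
N(5,3)&=33\cdot30\cdot36\cdot24\cdot48=2^{10}\cdot3^6\cdot5\cdot11,\\
N(5,4)&=244\cdot240\cdot252\cdot216\cdot324=2^{13}\cdot3^{10}\cdot5\cdot7\cdot61.
\end{align*}
The first part of the next proposition is known, see~\cite{OS} and~\cite[Theorem~2]{Gor}.

\begin{prop}\label{prop:form}
Let $V$ be a vector space of dimension $n$.
\begin{enumerate}
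\item If $f$ is a non-degenerate form of degree $d\ge3$ on $V$, then $GL(V)_f$ is finite and its order divides $N(n,d)$.
\item If $a,b$ are forms of degrees $4,6$ on $V$ and $f=y^3+ay+b$ is non-degenerate on $V\oplus\Co$, then $GL(V)_f$ is finite and its order divides $2^nN(n,6)$.
\end{enumerate}
\end{prop}
\begin{proof}
The partial derivatives of $f$ along $V$ form a regular sequence of (weighted) degree at least $2$. So they satisfy no relation with linear coefficients. This says that the Lie algebra of $GL(V)_f$ is zero, and the group is finite.

For a non-degenerate polynomial $F$ of degree $d$ in variables of weights $w_i$, one has $\chi(\{F=1\})=1-\prod_i(1-d/w_i)$, see~\cite{MO}. Let $Y=\{f=1\}$, $\gamma\in GL(V)_f$ and $k=\dim V^\gamma$. By Lemma~\ref{lem:restrict} the formula applies to $Y^\gamma$. In the two cases it gives
$$\chi(Y^\gamma)=1-(1-d)^k\qquad\text{and}\qquad\chi(Y^\gamma)=1+2(-5)^k .$$
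Since $0\le k<n$ for $\gamma\ne1$, Lemma~\ref{lem:blich} finishes the proof.
\end{proof}

\begin{cor}\label{cor:hyp}
Items $(2)$, $(3)$ of Theorem~\ref{A} and items $(1)$, $(2)$ of Theorem~\ref{B} hold.
\end{cor}
\begin{proof}
The projective automorphism group of $\{f=0\}$ is $GL(V)_f/\mu_d$, and a double cover contributes a factor $2$. So $|\aut(\X)|$ divides $2N(4,4)/4$, $N(5,3)/3$, $2N(4,6)/6$ and $N(5,4)/4$ respectively.
\end{proof}

\begin{cor}\label{cor:weighted}
If $d(\X)=1$, then $|\aut(\X)|$ divides $8N(3,6)=2^8\cdot3^4\cdot5^3\cdot7$.
\end{cor}
\begin{proof}
After completing the square and the cube, the ring $R=\bigoplus_m H^0(\X,\mathcal L^m)$ is $\Co[x_1,x_2,x_3,y,z]/(z^2-f)$ with $f=y^3+a(x)y+b(x)$. The polynomial $f$ is non-degenerate because $\operatorname{Spec}R$ is smooth outside the vertex. The group $\aut(\X)$ consists of the graded automorphisms of $R$ modulo $\Co^\times$.

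The equation has no terms linear in $z$ or quadratic in $y$. Hence a graded automorphism sends $y$ to $\beta y$ and $z$ to $\alpha z$, with $\alpha^2=\beta^3$. There is a unique $t\in\Co^\times$ with $(\beta,\alpha)=(t^2,t^3)$. So each class modulo $\Co^\times$ has a unique member which fixes $y$ and $z$, and $\aut(\X)\cong(GL_3)_f$.
\end{proof}

\section{Smooth and singular quadrics}\label{sec:quadric}
Let $Z=\{q=f=0\}\subset\PP(V)$ be a smooth complete intersection of multidegree $(2,d)$, and let $n=\dim V$. As $Z$ is smooth, $f$ has no zero on $\PP(\ker q)$, so $\dim\ker q\le1$. Let $\Gamma\subset GL(V)$ consist of the elements which preserve $q$ and $Z$ and have determinant $1$ on $V/\ker q$. This group is finite by Section~\ref{ss:ci}.

\begin{prop}\label{prop:quadric}
The order of $\Gamma$ divides
\begin{enumerate}
\item[(a)] $284\cdot240\cdot216=2^9\cdot3^4\cdot5\cdot71$, if $(n,d)=(5,4)$ and $\ker q=0$;
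\item[(b)] $258\cdot126\cdot120\cdot96=2^{10}\cdot3^5\cdot5\cdot7\cdot43$, if $(n,d)=(6,3)$ and $\ker q=0$;
\item[(c)] $588\cdot120\cdot96=2^{10}\cdot3^3\cdot5\cdot7^2$, if $(n,d)=(6,3)$ and $\ker q\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Maschke's theorem we may change $f$ by a multiple of $q$ so that $f\circ\gamma=\lambda(\gamma)f$ for a character $\lambda$ of $\Gamma$. Since $\Disc(q,f)\ne0$, we have $\lambda^{\delta_2}=\det^\delta$. Let $\Gamma_0\subset\Gamma$ be the subgroup on which $\lambda=\det=1$.

In (a) and (b) we have $\det=1$. So $[\Gamma:\Gamma_0]$ divides $\delta_2$, which is $284$ and $258$ respectively by~\eqref{eq:disc}. In (c), $\gamma$ acts on the line $\ker q$ by $\det\gamma$, and $f$ is non-zero on this line. So $\lambda=\det^3$, and $[\Gamma:\Gamma_0]$ divides $3\delta_2-\delta=774-186=588$.

The group $\Gamma_0$ acts on $Y=\{q=0,\ f=1\}\subset V$. Take $\gamma\in\Gamma_0$ and put $k=\dim V^\gamma$. The element $\gamma$ is trivial on $\ker q$ and special orthogonal on an invariant complement. Hence $n-k$ is even, and $q|_{V^\gamma}$ has kernel $\ker q$. So the quadric $Q_k=\{q=0\}\subset\PP(V^\gamma)$ is smooth in (a) and (b), and is a cone over a smooth quadric in (c).

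By Lemma~\ref{lem:restrict}, $Z_k=Z\cap\PP(V^\gamma)$ is a smooth complete intersection of multidegree $(2,d)$, empty if $k\le2$. Finally, $Y^\gamma$ is an unramified $d$-fold cover of $Q_k\setminus Z_k$. This gives the following values.
$$\begin{array}{c|ccc|cccc|ccc}
 &\multicolumn{3}{c|}{\text{(a)}}&\multicolumn{4}{c|}{\text{(b)}}&\multicolumn{3}{c}{\text{(c)}}\\
k&1&3&5&0&2&4&6&2&4&6\\ \hline
\chi(Q_k)&0&2&4&0&2&4&6&1&3&5\\
\chi(Z_k)&0&8&64&0&0&-6&-36&0&-6&-36\\
\chi(Y^\gamma)&0&-24&-240&0&6&30&126&3&27&123
\end{array}$$
In each case the last column corresponds to $\gamma=1$. By Lemma~\ref{lem:blich}, $|\Gamma_0|$ divides $240\cdot216$, $126\cdot120\cdot96$ and $120\cdot96$ respectively.
\end{proof}

\begin{cor}\label{cor:quadric}
Items $(3)$, $(4)$ and $(5)$ of Theorem~\ref{B} hold.
\end{cor}
\begin{proof}
If $q$ has rank $5$, every projective automorphism of $Z$ has a unique lift to $\Gamma$. So item (5) follows from (c), and item (3) follows from (a) applied to the branch surface, with a factor $2$ for the cover. In item (4), $\aut(\X)=O(q)_\X/\{\pm1\}$ and $\Gamma$ has index at most $2$ in $O(q)_\X$. So $|\aut(\X)|$ divides $|\Gamma|$, and (b) applies.
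\end{proof}

\begin{rmk}\label{rmk:71}
It is conjectured in~\cite{Kon} that each prime factor of $M$ is the order of an automorphism of some threefold of the given type. This fails for $71$ in Theorem~\ref{B}(3).

Indeed, suppose that in (a) an element of order $71$ has weights $0,\pm a,\pm b\in\Z/71$ on $V$, and that $f$ has weight $w$. An eigenvector of weight $a$ lies on the quadric, and the affine tangent space there has weights $a,0,\pm b$. Since $Z$ is smooth, $df$ is non-zero on this space, so $w-3a\in\{a,0,\pm b\}$. In the same way $-w-3a\in\{a,0,\pm b\}$. Adding, we get $ma+lb=0$ with integers $m\ge6$ and $|l|\le8-m$. There is a similar relation with $a$ and $b$ exchanged. The determinant of the two relations lies between $32$ and $64$. Hence $a=b=0$, a contradiction.
\end{rmk}

\section{Homogeneous varieties with a dual hypersurface}\label{sec:dual}
We use the notation of~\eqref{eq:table}, and write $\Sigma^\vee\subset\PP(W)$ for the projectively dual variety. Except in genus $7$, it is a hypersurface, defined by a $G$-invariant form $\Delta$.
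\begin{itemize}
\item In degree $4$, $\Delta$ is the determinant. It has degree $6$, and $\Sing\Sigma^\vee$ (rank at most $4$) has codimension $3$ in $\PP(W)$.
\item In genus $8$, $\Delta$ is the Pfaffian. It has degree $3$, and $\Sing\Sigma^\vee$ (rank $2$) has codimension $6$.
\item In genus $9$, $\Delta$ is a quartic and $\Sing\Sigma^\vee$ has codimension $4$. Let $e_i,f_i$ be a symplectic basis. Every vector with $\Delta\ne0$ is $G$-conjugate to a multiple of $e_1\wedge e_2\wedge e_3+f_1\wedge f_2\wedge f_3$, whose stabiliser is $SL_3$. See~\cite[\S2]{IR} and~\cite[\S5, Proposition~22]{SK}.
\item In genus $10$, $\Delta$ is the sextic whose restriction to a Cartan subalgebra is the product of the long roots~\cite[Theorem~8.25]{Tev}. Together with the Killing form it generates the invariants, so $d\Delta\ne0$ at all regular elements~\cite{Kos}. The non-regular elements have codimension $3$, so $\Sing\Sigma^\vee$ has codimension at least $3$.
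\end{itemize}
Thus $\Sing\Sigma^\vee$ always has codimension at least $r+1$. The next lemma is well known, cf.~\cite{IM,IR,Kuz}.

\begin{lmm}\label{lem:dual}
In every row of~\eqref{eq:table}, $\PP(A)$ is transversal to the smooth locus of $\Sigma^\vee$. If $\Sigma^\vee=\{\Delta=0\}$, then $\Delta|_A$ is non-degenerate.
\end{lmm}
\begin{proof}
If transversality fails at a smooth point $a$, some hyperplane $x\in\PP(W^*)$ contains both $\PP(A)$ and the tangent space to $\Sigma^\vee$ at $a$. By biduality, $x\in\Sigma$ and the hyperplane $a$ is tangent to $\Sigma$ at $x$. Then $\Sigma\cap\PP(A^\perp)$ is not transversal at $x$, a contradiction.

Now consider the open subset of $\Gr(r,W)$ where $\Sigma\cap\PP(A^\perp)$ is transversal. In it, the locus where $\Delta|_A$ is degenerate is given by one equation, the discriminant. By the first part, it is contained in the locus where $\PP(A)$ meets $\Sing\Sigma^\vee$. The latter has codimension at least $(r+1)-(r-1)=2$. So the former is empty.
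\end{proof}

Proposition~\ref{prop:form} now controls the image of $G_A$ in $GL(A)$. To control the kernel we use the following observation.
\begin{equation}\label{eq:crit}
\parbox{0.84\textwidth}{If $A'\subset W'$ are subspaces of $W$ and $\Delta|_{A'}$ is non-degenerate, then the critical locus of $\Delta|_{W'}$ has codimension at least $\dim A'$ in $W'$.}
\end{equation}
Indeed, this locus is a closed cone which meets $A'$ only at $0$.

\begin{lmm}\label{lem:pf}
In genus $8$, let $\gamma\in SL_6\setminus\{\pm1\}$ be semisimple. Suppose that $\Pf$ is non-degenerate on a subspace $A'\subset W^\gamma$ with $\dim A'\ge3$. Then $\gamma$ has two eigenvalues $\lambda,\lambda^{-1}$, each of multiplicity $3$, and $\dim A'\le4$.
\end{lmm}
\begin{proof}
Let $V_\lambda\subset\Co^6$ be the eigenspaces of $\gamma$. The matrices in $W^\gamma$ are block diagonal, with blocks $V_1$, $V_{-1}$ and $V_\lambda\oplus V_{\lambda^{-1}}$ for $\lambda\ne\pm1$. By~\eqref{eq:crit}, $\Pf|_{W^\gamma}$ is non-zero and irreducible. So there is only one block, it is of the third kind, and $\dim V_\lambda=\dim V_{\lambda^{-1}}=3$. Then $\Pf|_{W^\gamma}$ is, up to sign, the determinant of a $3\times3$ matrix. Its critical locus has codimension $4$.
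\end{proof}

\begin{prop}\label{prop:kernel}
Let $A\subset W$ be any subspace of dimension $r$ on which $\Delta$ is non-degenerate. Then the group $K\subset G$ of elements which fix $A$ pointwise is finite. Its order divides $2^5$ in degree $4$, and $2$, $4$, $3$ in genus $8$, $9$, $10$ respectively.
\end{prop}
\begin{proof}
\emph{Degree $4$.} Choose a basis $q_0,q_1$ of $A$ with $\det q_0\ne0$. The operator $q_0^{-1}q_1$ has distinct eigenvalues and commutes with $K$, and its eigenbasis is $q_0$-orthogonal. So in this basis $K$ consists of diagonal matrices with entries $\pm1$ and determinant~$1$.

In the other three cases we first study a semisimple element $\gamma\in K$.

\emph{Genus $8$.} By Lemma~\ref{lem:pf}, $\gamma=\pm1$.

\emph{Genus $9$.} Since $K$ fixes a vector with $\Delta\ne0$, we may assume that $K\subset SL_3$ and that $\gamma e_i=t_ie_i$, $\gamma f_i=t_i^{-1}f_i$, with $t_1t_2t_3=1$. Suppose that $\gamma^2\ne1$. Then at least two of the $t_i^2$ differ from $1$, say $t_2^2$ and $t_3^2$. Consider the subspace
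$$W'=\langle e_1,f_1\rangle\wedge\langle e_2\wedge e_3,\ f_2\wedge f_3,\ e_2\wedge f_2-e_3\wedge f_3\rangle .$$
The eigenvalues of $\gamma$ on $W/W'$ are $t_2^{\pm1},t_3^{\pm1},t_2^{\pm2},t_3^{\pm2}$, so $A\subset W'$. The subgroup $SL\langle e_1,f_1\rangle\subset G$ acts on $W'$ as on $2\times3$ matrices. Hence the invariant $\Delta|_{W'}$ is a quadratic form in the three $2\times2$ minors. It is therefore critical along the matrices of rank at most $1$, which have codimension $2$. This contradicts~\eqref{eq:crit}, so $\gamma^2=1$.

\emph{Genus $10$.} Put $\gamma$ in a maximal torus with Lie algebra $\mathfrak t$, and let $\mathfrak z=W^\gamma\supset A$. Suppose that $\alpha(\gamma)\ne1$ for a long root $\alpha$, and let $t$ span the line $\ker\alpha\subset\mathfrak t$. No root of $\mathfrak z$ vanishes at $t$, so $\mathfrak z=\mathfrak t\oplus[\mathfrak z,t]$. The differential $d_t\Delta$ vanishes on $[\mathfrak z,t]$ by invariance, and on $\mathfrak t$ because $\alpha^2$ divides $\Delta|_{\mathfrak t}$. So the critical locus of $\Delta|_{\mathfrak z}$ contains $\Co t$ and its translates by the centraliser of $\gamma$. These sweep out a set of dimension $1+\dim[\mathfrak z,t]=\dim\mathfrak z-1$, which contradicts~\eqref{eq:crit}. Thus $\gamma$ is central in the long root subgroup $SL_3\subset G_2$. In particular $\gamma^3=1$, and if $\gamma\ne1$, its trace on the $7$-dimensional representation $\Co\oplus\Co^3\oplus(\Co^3)^*$ of $G_2$ is $-2$.

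\emph{Finiteness.} The bases of all subspaces $A$ as in the statement form an affine $G$-variety, namely the complement in $W^r$ of the zeros of a discriminant. If one orbit in it had dimension less than $\dim G$, so would a closed orbit. The stabiliser of a point of that closed orbit would be infinite, and reductive by Matsushima's theorem~\cite{Mat}. So it would contain a non-trivial torus. But we have shown that its semisimple elements have order at most $3$.

\emph{Orders.} All elements of $K$ are now known to be semisimple. In genus $8$ we get $K=\{\pm1\}$. In genus $9$, $K\subset SL_3$ has exponent at most $2$, so it is diagonalisable and $|K|$ divides $4$. In genus $10$, the sum of the traces, $7-2(|K|-1)$, is a non-negative multiple of $|K|$. So $|K|$ divides $3$.
\end{proof}

In genus $8$ we need one more step at the prime $3$.

\begin{lmm}\label{lem:three}
In genus $8$, a Sylow $3$-subgroup $P$ of $G_A$ satisfies $|P/\mu_3|\le3$.
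\end{lmm}
\begin{proof}
The group $G_A$ is finite by Propositions~\ref{prop:form} and~\ref{prop:kernel}. Its subgroup $P$ acts faithfully on $A$ and preserves the non-degenerate cubic $f=\Pf|_A$.

Let $\gamma\in P\setminus\mu_3$ have order $3$. Each eigenspace of $\gamma$ in $A$ is the fixed space of an element of $\mu_3\gamma$, so $f$ is non-degenerate on it by Lemma~\ref{lem:restrict}. Suppose that one of them has dimension at least $3$; we may assume that it is $A^\gamma$. By Lemma~\ref{lem:pf}, $A^\gamma\ne A$, and the other two eigenspaces of $\gamma$ in $W$ are $\Lambda^2V_{\lambda^{\pm1}}$ with $\dim V_{\lambda^{\pm1}}=3$. But $\Pf$ vanishes on both, so they meet $A$ trivially, a contradiction. Hence the eigenvalues of $\gamma$ on $A$ have multiplicities $2,2,1$.

Next suppose that $\gamma\in P$ has order $9$. Let $A_\lambda$ be its eigenspaces in $A$. For $a\in A_\lambda$, the form $d_af$ vanishes on all eigenspaces except $A_{\lambda^{-2}}$. So $a\mapsto d_af$ is a quadratic map $A_\lambda\to A_{\lambda^{-2}}^*$ whose only zero is $0$, and $\dim A_\lambda\le\dim A_{\lambda^{-2}}$. Take an eigenvalue $\lambda$ of order $9$. The map $\zeta\mapsto\zeta^{-2}$ permutes the three cube roots of $\lambda^3$ cyclically, so they have equal multiplicities. Then $\gamma^3$ has an eigenvalue of multiplicity $3$ on $A$. This is impossible, since for an element of order $3$ the multiplicities are $2,2,1$ or $5$.

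Thus $P$ has exponent $3$. The character of $P/\mu_3$ on $A\otimes A^*$ equals $25$ at the identity and $1$ elsewhere. By Lemma~\ref{lem:blich}, $|P/\mu_3|$ divides $24$.
\end{proof}

\begin{cor}\label{cor:dual}
Item $(4)$ of Theorem~\ref{A} and items $(9)$, $(10)$, $(11)$ of Theorem~\ref{B} hold.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:dual} and Propositions~\ref{prop:form} and~\ref{prop:kernel}, $|\aut(\X)|$ divides respectively
$$2^5N(2,6)/6,\qquad 2N(5,3)/6,\qquad 4N(3,4)/2,\qquad 3N(2,6).$$
These numbers are $2^8\cdot3\cdot5$, \ $2^{10}\cdot3^5\cdot5\cdot11$, \ $2^8\cdot3^3\cdot7$ and $2^4\cdot3^3\cdot5$. In the second, Lemma~\ref{lem:three} replaces $3^5$ by $3$.
\end{proof}

\begin{rmk}
In degree $4$ the argument and the bound are classical, cf.~\cite[Appendix~A]{PS}, and they are recalled in~\cite{Kon}. In genus $9$, a remark in~\cite{Kon} deduces the bound $2^{11}\cdot3^2\cdot7$ from~\cite[Corollary~4.3.5]{KPS} and the list of automorphism groups of curves of genus $3$. It is better than ours at the prime $3$.
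\end{rmk}

\section{Spinor tenfold}\label{sec:ogr}
Let $g(\X)=7$. Then $\Sigma^\vee\subset\PP^{15}$ is again a spinor tenfold. It is smooth and arithmetically Cohen--Macaulay, of degree $12$ and index $8$. Its ideal $I$ is generated by ten quadrics, which span the vector representation of $Spin_{10}$. Let $C=\Sigma^\vee\cap\PP(A)$ be Mukai's dual section, see~\cite{IM}.

\begin{lmm}
The scheme $C$ is a smooth connected curve of genus $7$, and $G_A/Z(G)$ acts faithfully on it.
\end{lmm}
\begin{proof}
By Lemma~\ref{lem:dual}, $C$ is a smooth curve. The ideal $J$ of $\PP(A)$ is generated by nine linear forms, which form a regular sequence modulo $I$. Therefore $C$ is arithmetically Cohen--Macaulay with ideal $I+J$, and $I\cap J=IJ$. In particular $C$ is connected and spans $\PP(A)$, and the restriction map $I_2\to\Sym^2A^*$ is injective. By adjunction $\omega_C=\mathcal O_C(1)$ has degree $12$, so the genus is $7$.

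An element of $G_A$ which acts trivially on $C$ is a scalar on $A$. It is then a scalar on the vector representation $I_2$, so it is central.
\end{proof}

\begin{cor}\label{cor:ogr}
If $g(\X)=7$, then $|\aut(\X)|$ divides $2^8\cdot3^5\cdot5\cdot7$.
\end{cor}
\begin{proof}
It suffices to prove this for $\aut(C)$. Hurwitz's bound $|\aut(C)|\le504$ deals with the primes $2$ and $3$. Let $p\ge5$, and let a $p$-group of order $m>1$ act faithfully on $C$. If the quotient has genus $h$ and the branch points have indices $m_i$, then
$$12=m(2h-2)+\sum\nolimits_i(m-m/m_i).$$
If $h=0$, reduction modulo $p-1$ shows that $p-1$ divides $14$, which is impossible. So all terms are non-negative, and each non-zero term is at least $4m/5$. Hence $m\le15$ and $m=p$. For $p=11$ there is no solution. For $p=13$ the only solution has exactly one branch point, which cannot happen for a cyclic cover.
\end{proof}

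\begin{rmk}
An embedding of $\aut(\X)$ into the automorphism group of a curve of genus $7$ is obtained in~\cite[Corollary~4.3.5]{KPS} from the Hilbert scheme of conics. As noted in~\cite{Kon}, the tables of such groups then give the sharper bound $2^6\cdot3^3\cdot5\cdot7$.
\end{rmk}

\section{Nets of quadrics in \texorpdfstring{$\PP^6$}{P6}}\label{sec:net}
Let $g(\X)=5$. Then $\X\subset\PP(V)=\PP^6$ is cut out by a $3$-dimensional space $A$ of quadratic forms. The group $\Gamma=SL(V)_A$ is finite by Section~\ref{ss:ci}, and $\aut(\X)=\Gamma/\mu_7$. Let $K$ and $H$ be the kernel and the image of $\Gamma\to GL(A)$. The group $H$ preserves the septic form $f=\det|_A$, so the scalars in $H$ are exactly $\mu_7$.

The curve $\{f=0\}\subset\PP(A)$ has at worst nodes~\cite{Bea}. We recall the reason. For $0\ne q\in A$, the space $\PP(\ker q)$ misses the smooth variety $\X$. So the pencil $A/\Co q$ has no base point on it, and $\dim\ker q\le2$. The leading term of $f$ at $q$ is proportional to $q'\mapsto\det(q'|_{\ker q})$. If $\ker q\ne0$, this is a non-zero linear form or a non-degenerate quadratic form on $A/\Co q$.

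\begin{prop}\label{prop:net}
The order of $H$ divides $2^6\cdot3\cdot5^2\cdot7^3$.
\end{prop}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $H$. Representations of $p$-groups are monomial. So $P$ is diagonalisable if $p\ge5$, and has a diagonalisable subgroup of index at most $2$ if $p=2$. It is also diagonalisable if $p=3$, since otherwise it would be irreducible and contain a scalar of order $3$.

\emph{The primes $2,5,7$.} Let $D\subset H$ be diagonal in coordinates $u_1,u_2,u_3$. The curve has multiplicity at most $2$ at the coordinate points, so for each $i$ the form $f$ contains a monomial divisible by $u_i^5$. The matrix $E$ of exponents of these three monomials is strictly diagonally dominant, with row sums $7$. Hence $0<|\det E|\le7^3$. The group $D\mu_7$ fixes the three monomials, so $|D\mu_7|\le|\det E|\le7^3$. This gives $|P|\le2\cdot2^5$, $5^2$ and $7^3$ respectively.

\emph{The other primes.} Let $a_1,a_2,a_3$ be the characters by which $P$ acts on $u_1,u_2,u_3$, written additively. They generate the character group of $P$. The discriminant of a basis of $A$ is non-zero and $SL(V)$-invariant, and a change of basis multiplies it by the $140$th power of the determinant. Since $p\nmid140$, we get
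$$a_1+a_2+a_3=0.$$
Let $\{i,j,k\}=\{1,2,3\}$, and look at the $i$th coordinate point. If it is not on the curve, then $7a_i=0$. If it is a node, then $f$ contains $u_i^5u_ju_k$, or both $u_i^5u_j^2$ and $u_i^5u_k^2$, so $8a_i=2(5a_i+a_j+a_k)=0$. If it is a smooth point, then $f$ contains $u_i^6u_j$ or $u_i^6u_k$. Hence either $a_i=0$, or $-6a_i\in\{a_j,a_k\}$.

If $P\ne1$, we can therefore arrange that $(a_1,a_2,a_3)=(a,-6a,5a)$ with $a\ne0$. As $a_3\ne0$, we have $-30a\in\{a,-6a\}$. So $31a=0$ or $24a=0$, and $|P|$ is $31$ or $3$.

Finally, suppose that $\gamma\in\Gamma$ has order $31$. Since $b_3(\X)=28<30$, it acts trivially on $H^*(\X,\Q)$, and $\chi(\X^\gamma)=\chi(\X)=-24$. On the other hand, $a,-6a,5a$ are distinct. So on each eigenspace of $\gamma$ in $V$, at most one member of an eigenbasis of $A$ is non-zero. Thus $\X^\gamma$ is a disjoint union of projective spaces and quadrics, and $\chi(\X^\gamma)\ge0$. This is a contradiction.
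\end{proof}

\begin{cor}\label{cor:net}
If $g(\X)=5$, then $|\aut(\X)|$ divides $2^{12}\cdot3\cdot5^2\cdot7^2$.
\end{cor}
\begin{proof}
A general pencil in $A$ has seven distinct singular members. As in the first paragraph of the proof of Proposition~\ref{prop:kernel}, $K$ consists of diagonal matrices with entries $\pm1$ and determinant $1$. So $|K|$ divides $2^6$, and $|\aut(\X)|=|K|\,|H|/7$.
\end{proof}

\section{Quintic del Pezzo threefold}\label{sec:quintic}
The quintic del Pezzo threefold $Y$ has automorphism group $PGL_2$. It is a projectively normal invariant subvariety of the space $\PP^6$ of binary sextics, and it contains $x^6$ and $x^5y$; see~\cite{MU} and~\cite[\S5.1]{KPS}.

\begin{prop}
If $B\subset Y$ is a smooth anticanonical divisor, then $(PGL_2)_B$ is finite and its order divides $2^4\cdot3^2\cdot5\cdot7$.
\end{prop}
\begin{proof}
The K3 surface $B$ has no vector fields and spans $\PP^6$, so the group is finite. A finite subgroup of $PGL_2$ is cyclic, dihedral, or of order $12$, $24$ or $60$. So it suffices to show that the order $n$ of any element divides $2^3\cdot3^2\cdot5\cdot7$.

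After conjugation, the element multiplies $e_i=x^{3+i}y^{3-i}$, $|i|\le3$, by $\zeta^i$, where $\zeta$ is a primitive $n$th root of unity. The divisor $B$ is cut out by a quadratic form $s$, which we may choose so that it is multiplied by some $\zeta^w$. Then its polar form satisfies $s(e_i,e_j)=0$ unless $i+j\equiv w\pmod n$.

Since $B$ is smooth, for $e_i\in Y$ the form $s(e_i,-)$ is non-zero on the affine tangent space to $Y$ at $e_i$. At $e_3$ this space is $4$-dimensional and stable under a Borel subgroup, so it is $\langle e_0,e_1,e_2,e_3\rangle$. Hence $w$ is congruent to one of $3,4,5,6$. Using $e_{-3}$, we see that the same holds for $-w$. So $n$ divides an integer between $6$ and $12$.

It remains to exclude $n=11$. In that case $w\equiv\pm6$, and by symmetry we may take $w\equiv6$. Then $s(e_2,e_j)=0$ for all $j$, although $e_2\in Y$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:quintic}
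If $\X$ is special of genus $6$, then $|\aut(\X)|$ divides $2^5\cdot3^2\cdot5\cdot7$.
\end{cor}
\begin{proof}
The quotient of $\aut(\X)$ by the covering involution embeds into $(PGL_2)_B$, where $B$ is the branch divisor.
\end{proof}

This completes the proof of Theorems~\ref{A} and~\ref{B}.

\end{document}
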